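\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ax}{\operatorname{Ax}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}
\title[Twisted spectral rigidity]{On the twisted spectral rigidity\\ of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq 2$, and let $M'$ be any closed Riemannian manifold. Suppose that every flat bundle on $M$ with finite holonomy is isospectral to a flat bundle on $M'$ with the same holonomy group. We prove that $M'$ is hyperbolic, and that it is isometric to $M$ if $\pi_1(M)$ is virtually special. Cornelissen and Peyerimhoff asked whether twisted spectra determine every manifold with large fundamental group. We give an aspherical example showing that in this generality they do not.
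\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $M$ and $M'$ be closed connected Riemannian manifolds with fundamental groups $\Gamma$ and $\Gamma'$. A unitary representation $\rho\colon\Gamma\to\mathrm U(d)$ defines a flat bundle on $M$. We write $\Spec(M,\rho)$ for the spectrum, with multiplicities, of the Laplacian on its sections. Cornelissen and Peyerimhoff call $M$ and $M'$ \emph{twisted isospectral} if some bijection between the unitary representations of $\Gamma$ and of $\Gamma'$ preserves these spectra. They ask whether twisted isospectral manifolds with large fundamental groups are isometric, and describe this as the most pressing question left open by their work \cite[Introduction]{CP21}.

We will study the question under the following hypothesis:
\begin{equation}\label{eq:main}
\parbox{0.84\textwidth}{for every $\rho\colon\Gamma\to\mathrm U(d)$ with finite image, there is $\rho'\colon\Gamma'\to\mathrm U(d)$ with the same image such that $\Spec(M,\rho)=\Spec(M',\rho')$.}
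\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq2$, and let $M'$ be a closed Riemannian manifold for which \eqref{eq:main} holds. Then:
\begin{enumerate}
\item[i)] $M'$ is hyperbolic.
\item[ii)] If $\Gamma$ is virtually special, then $M'$ is isometric to $M$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the topology, the curvature, or the fundamental group of $M'$. Part ii) applies to all closed hyperbolic manifolds of dimension $2$ or $3$ \cite{Ago13}. It also applies in every dimension to the arithmetic ones of simplest type \cite{BHW11}, which include all arithmetic ones of even dimension. In variable curvature we recover the marked length spectrum.

\begin{theorem}\label{thm:MLS}
Suppose that $M$ and $M'$ are negatively curved, that $\Gamma$ is virtually special, and that \eqref{eq:main} holds. Then there is an isomorphism $\Gamma'\to\Gamma$ under which corresponding closed geodesics have the same length.
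\end{theorem}

In \S\ref{sec:examples} we observe that the question of \cite{CP21}, taken in full generality, has a negative answer, even for aspherical manifolds satisfying \eqref{eq:main}.

Our positive answer has two limitations. First, although \eqref{eq:main} involves only finite images and only one direction, it requires the images to agree. This holds when the matching comes from an isomorphism of profinite completions, but we do not treat arbitrary bijections. Second, should $\Gamma$ be large without being virtually special, we obtain only part i) of Theorem~\ref{thm:main}.

\subsection{Previous results}
The untwisted spectrum does not determine a hyperbolic manifold \cite{Vig80,Sun85}. Heat invariants show that it detects constant curvature in dimension at most $5$ \cite{Tan73}. It also determines the commensurability class of an arithmetic surface \cite{Rei92}, and the isometry class of certain congruence manifolds \cite{KM26}.

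The closest result to ours is the main theorem of \cite{CP21}, an analogue of the characterization of global fields by Dirichlet $L$-series \cite{CSLMS19}. There $M$ and $M'$ are assumed to be finite covers of a common orbifold, satisfying a condition on homology, and finitely many twisted spectra decide whether the covers are equivalent. Theorem~\ref{thm:main} uses infinitely many twists, but needs no prior relation between the two manifolds.

Several of our tools have precedents. The transfer of linear representations through profinite completions goes back to Grothendieck \cite{Gro70}. Profinite trees (see \cite{Rib17}) were applied to virtually special groups by Wilton and Zalesskii \cite{WZ17}. The argument of \S\ref{sec:metric} uses maps to $L^2$ of the sphere at infinity, as do Besson, Courtois, and Gallot \cite{BCG95}. It is close in spirit to the equality cases of the entropy inequalities of Ledrappier \cite{Led90} and Ledrappier and Wang \cite{LW10}.

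\subsection{Outline of the article}
In \S\ref{sec:gen}, we derive from \eqref{eq:main} a homomorphism from $\Gamma'$ to the profinite completion of $\Gamma$. Positivity of the heat kernel forces each element of its image to be conjugate to an element of $\Gamma$.

In \S\ref{sec:LG}, we prove a local-global principle: if $\Gamma$ is virtually special, then one conjugating element works for the whole image (Theorem~\ref{thm:LG}).

In \S\ref{sec:metric}, we use the heat operator twisted by the standard, nonunitary, representation of $\mathrm O(n,1)$ to map the universal cover of $M'$ to Minkowski space. Equality in a Rayleigh quotient shows that this map is an isometry onto a hyperboloid, up to scale. We prove the two theorems in \S\ref{sec:proof}, and give two examples in \S\ref{sec:examples}.

\subsection{Notation and terminology}
Manifolds are connected, and $\Delta=-\operatorname{div}\operatorname{grad}$. We write $V$ for $\R^{n+1}$ with the form $\langle x,y\rangle=-x_0y_0+\sum_{i\geq1}x_iy_i$. We view $\Hy^n$ as the future sheet of $\langle x,x\rangle=-1$, and $G=\mathrm O^+(n,1)$ as its isometry group.

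The profinite completion of a group $\Lambda$ is $\wh\Lambda$, and bars denote closures in profinite spaces. Finite generation is always meant abstractly. A group is \emph{large} if a finite index subgroup surjects onto a nonabelian free group. It is \emph{virtually special} if a finite index subgroup is the fundamental group of a compact nonpositively curved cube complex that is special in the sense of \cite{HW08}. For an automorphism $\gamma$ of a tree, $|\gamma|$ is its translation length and, if $|\gamma|>0$, $\Ax(\gamma)$ is its axis.

\section{Generalities}\label{sec:gen}

In this section we assume that \eqref{eq:main} holds and that $\Gamma$ is residually finite. Taking $\rho$ trivial, we see from Weyl's law that $M$ and $M'$ have the same dimension $n$ and the same volume.

\subsection{Heat traces}
Let $p_t(x,y)>0$ be the heat kernel of the universal cover $\wt M$. For $\varepsilon>0$ and $t$ bounded above, it satisfies \cite{LY86}
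\begin{equation}\label{eq:gauss}
p_t(x,y)\leq C\,t^{-n/2}\exp\Big(-\frac{d(x,y)^2}{(4+\varepsilon)t}\Big).
\end{equation}
Fix a bounded fundamental domain $D$, and for $\gamma\in\Gamma$ put
$$
h_\gamma(t)=\int_Dp_t(x,\gamma x)\,dx>0 .
$$
Sections of the bundle defined by $\rho$ are maps $u$ on $\wt M$ with $u(\gamma x)=\rho(\gamma)u(x)$. The heat operator on them has kernel $\sum_\gamma p_t(x,\gamma y)\rho(\gamma)$, so
\begin{equation}\label{eq:trace}
\Theta_\rho(t):=\sum_{\lambda\in\Spec(M,\rho)}e^{-\lambda t}=\sum_{\gamma\in\Gamma}\Tr(\rho(\gamma))\,h_\gamma(t).
\end{equation}
In particular $\sum_\gamma h_\gamma(t)<\infty$. Define $p'_t$, $h'_\gamma$, and $\Theta'$ in the same way for $M'$.

\begin{lemma}\label{lem:phi}
There is a homomorphism $\varphi\colon\Gamma'\to\wh\Gamma$ with dense image such that, for every conjugacy class $c$ of $\wh\Gamma$ and every $t>0$,
\begin{equation}\label{eq:classes}
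\sum_{\gamma\in\Gamma\cap c}h_\gamma(t)=\sum_{\gamma\in\varphi^{-1}(c)}h'_\gamma(t).
\end{equation}
In particular, every element of $\varphi(\Gamma')$ is conjugate in $\wh\Gamma$ to an element of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\pi\colon\Gamma\to Q$ be a finite quotient, with irreducible representations $\tau_1,\dots,\tau_r$. For each of the finitely many surjections $\psi\colon\Gamma'\to Q$, consider the linear subspace
$$
L_\psi=\Big\{m\in\R^r:\ \sum_im_i\Theta_{\tau_i\circ\pi}=\sum_im_i\Theta'_{\tau_i\circ\psi}\Big\}.
$$
If the $m_i$ are positive integers, then $\tau=\bigoplus\tau_i^{\oplus m_i}$ is faithful. Hence any representation of $\Gamma'$ with image $\tau(Q)$ has the form $\tau\circ\psi$, and \eqref{eq:main} shows that $m$ lies in some $L_\psi$. Finitely many proper subspaces cannot contain all such $m$, so $L_\psi=\R^r$ for some $\psi$.

As $Q$ varies, the sets $\{\psi:L_\psi=\R^r\}$ form an inverse system of nonempty finite sets. A point of its limit defines $\varphi$. By \eqref{eq:trace}, and since characters span the class functions on $Q$, equation \eqref{eq:classes} holds with $c$ replaced by the preimage of a conjugacy class of $Q$. Every conjugacy class of $\wh\Gamma$ is the intersection of a decreasing sequence of such preimages, so \eqref{eq:classes} follows by dominated convergence. If $c$ meets $\varphi(\Gamma')$, its right side is positive, and therefore $c$ meets $\Gamma$.
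\end{proof}

The conclusions of the lemma are unaffected by conjugating $\varphi$ in $\wh\Gamma$.

\subsection{Transfer of the holonomy}
Suppose now that $M=\Gamma\backslash\Hy^n$ with $\Gamma\subseteq G$. The matrix entries of $\Gamma$ lie in a finitely generated subring of $\R$. This ring embeds in $\Z_p$ for some prime $p$ \cite{Cas76}, and its inclusion in $\C$ extends to a field embedding $\Q_p\to\C$. The inclusion of $\Gamma$ therefore extends to a homomorphism
$$
\iota\colon\wh\Gamma\to\GL_{n+1}(\Z_p)\subseteq\GL_{n+1}(\C),
$$
which is continuous for the $p$-adic topology.

\begin{lemma}\label{lem:theta}
The representation $\iota\circ\varphi$ is irreducible and has the same kernel as $\varphi$. Its image is conjugate in $\GL_{n+1}(\C)$ to a discrete subgroup of $G$.
\end{lemma}

\begin{proof}
The image $H$ is $p$-adically dense in $\iota(\wh\Gamma)$, so it has the same Zariski closure as $\Gamma$. By Borel's density theorem, this is $\SO_{n+1}$ or $\mathrm O_{n+1}$. Thus $H$ is irreducible.

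Each $\varphi(\gamma)$ is conjugate to an element of $\Gamma$, on which $\iota$ is injective. This gives the assertion on kernels. It also shows that each $h\neq1$ in $H$ has a real characteristic polynomial with exactly one root of modulus greater than $1$. This root is simple and equals $e^\ell$, where $\ell$ is at least the systole of $M$. In particular $H$ is discrete.

Since $H$ is irreducible with real traces, its $\R$-span is a real form of the matrix algebra. This form contains an idempotent of rank one, namely the spectral projector of $h$ for $e^\ell$, and so it is split. After conjugation, $H$ consists of real matrices and preserves a real form of signature $(r,s)$ with $r\geq s\geq1$. The limit cone of a Zariski dense subgroup of a real semisimple group has nonempty interior \cite{Ben97}. Hence some element of $H$ has $s$ eigenvalues of modulus greater than $1$, and so $s=1$. Finally, each $h\neq1$ has a null eigenvector with positive eigenvalue, so it preserves the future cone.
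\end{proof}

\section{A local-global principle for conjugacy}\label{sec:LG}

\begin{theorem}\label{thm:LG}
Let $\Lambda$ be a torsion-free, noncyclic, word-hyperbolic, virtually special group. Let $H$ be a finitely generated dense subgroup of $\wh\Lambda$. If every element of $H$ is conjugate to an element of $\Lambda$, then $H$ is conjugate to a subgroup of $\Lambda$.
\end{theorem}

We will often use the following remark. If $N$ is normal of finite index in $\Lambda$, then $\wh\Lambda=\wh N\Lambda$ and $\wh N\cap\Lambda=N$. Hence every element of $H\cap\wh N$ is conjugate \emph{in $\wh N$} to an element of $N$.

\subsection{Quasiconvex subgroups}
Cyclic subgroups of $\Lambda$ are quasiconvex, and quasiconvexity passes to finite intersections and to subgroups of finite index. We need two deeper facts, which hold in $\Lambda$ and in its finite index subgroups.
\begin{enumerate}
\item[(S)] The product $PQ$ of two quasiconvex subgroups is closed in the profinite topology. For a single subgroup this is proved in \cite{HW08}, and the general case follows by \cite{Min06}.
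\item[(H)] For $P$ quasiconvex there is an $m$ such that $\bigcap_{i=1}^mg_iPg_i^{-1}=1$ whenever the cosets $g_1P,\dots,g_mP$ are distinct \cite{GMRS98}.
\end{enumerate}

\begin{lemma}\label{lem:cosets}
If $P_1,\dots,P_r$ are quasiconvex in $\Lambda$, then $\bigcap_i(\ol{P_i}\,\Lambda)=\ol{\bigcap_iP_i}\;\Lambda$.
\end{lemma}

\begin{proof}
It suffices to treat two subgroups $P$ and $Q$. We first check that $\ol P\cap\ol Q=\ol{P\cap Q}$ (see also \cite{Min23}). Let $x\in\ol P\cap\ol Q$, and let $N$ be normal of finite index. Write $x=px_1=qx_2$ with $p\in P$, $q\in Q$, $x_1\in\ol{P\cap N}$, and $x_2\in\ol{Q\cap N}$. By (S), the element $q^{-1}p=x_2x_1^{-1}$ equals $q_1p_1^{-1}$ with $q_1\in Q\cap N$ and $p_1\in P\cap N$. Then $pp_1=qq_1$ lies in $P\cap Q$ and is congruent to $x$ modulo $\wh N$.

Now suppose that $g\Lambda=p\Lambda=q\Lambda$ with $p\in\ol P$ and $q\in\ol Q$. By (S), $q^{-1}p=q_0p_0^{-1}$ with $q_0\in Q$ and $p_0\in P$. Then $pp_0=qq_0\in\ol{P\cap Q}$ and $g\in pp_0\Lambda$.
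\end{proof}

\subsection{A tree whose lengths are read from eigenvalues}
Let $q$ be a variable. The \emph{degree} of a matrix over $\Z[q]$ is the largest degree of its entries.

\begin{proposition}\label{prop:tree}
Some normal subgroup $\Lambda_0$ of finite index in $\Lambda$ acts cocompactly and without inversions on a tree $T$, in such a way that:
\begin{enumerate}
\item[i)] Edge stabilizers are quasiconvex, and $|\gamma|>0$ for some $\gamma\in\Lambda_0$.
\item[ii)] There are a vertex $o$ and a representation $\sigma\colon\Lambda_0\to\GL_r(\Z[q])$ such that $\deg\sigma(\gamma)-2d_T(o,\gamma o)$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{HW08}, we may take $\Lambda_0=\pi_1(X,x)$, where the compact cube complex $X$ has embedded two-sided hyperplanes and maps by a local isometry to the Salvetti complex of a right-angled Artin group $A$. The generators of $A$ are the hyperplanes of $X$, and a geodesic edge path in $\wt X$ spells a geodesic word in $A$.

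Let $v$ be a hyperplane of $X$, and let $T$ be the tree dual to its lifts. An edge stabilizer acts cocompactly on a hyperplane of $\wt X$, so it is quasiconvex. If $o$ is the vertex determined by a lift $\wt x$ of $x$, then $d_T(o,\gamma o)$ counts the letters $v^{\pm1}$ in a geodesic word for $\gamma$. For $\gamma\neq1$, the distance from $\wt x$ to $\gamma^k\wt x$ grows linearly in $k$. Hence we can choose $v$ so that i) holds.

For ii), we use the doubling of \cite{HW99} followed by a Tits representation. Let $W$ be the right-angled Coxeter group with two generators $s_u,s'_u$ for each generator $u$ of $A$. Two distinct generators of $W$ commute exactly when they belong to distinct commuting generators of $A$. Map $A$ to $W$ by $u\mapsto s_us'_u$. A geodesic word for $\gamma$ becomes a word $w=s_1\cdots s_k$ with $m=d_T(o,\gamma o)$ occurrences of $s_v$. Between any two occurrences of a letter in $w$ there is a letter that does not commute with it.

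For distinct generators $s,s'$ of $W$, put $b(s,s')=0$ if they commute. Otherwise put $b(s,s')=q$ if one of them is $s_v$, and $b(s,s')=1$ if neither is. On the free $\Z[q]$-module with basis $(e_s)$, define a symmetric form and a representation of $W$ by
$$
B(e_s,e_s)=1,\qquad B(e_s,e_{s'})=-b(s,s'),\qquad \sigma(s)y=y-2B(y,e_s)e_s .
$$
On expanding $\sigma(s_1)\cdots\sigma(s_k)e_s$, each term is a multiple of a product of values of $B$ on consecutive letters of a subsequence of $s_1,\dots,s_k,s$. Hence $\deg\sigma(w)\leq2m+1$.

For the lower bound, assume $m\geq1$ and specialize $q$ to a real number at least $1$. Let $\beta_j=\sigma(s_1\cdots s_{j-1})e_{s_j}$, and let $x_j$ be the sum of its coordinates. Write $b_{ij}=b(s_i,s_j)$, with $b_{ij}=1$ if $s_i=s_j$. We claim that
\begin{equation}\label{eq:roots}
x_j\geq1\qquad\text{and}\qquad x_j\geq b_{ij}x_i\quad\text{for all }i<j .
\end{equation}
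We argue by induction on $j$. If $s_j$ has not occurred before, telescoping gives $x_j=1+2\sum_{i<j}b_{ij}x_i$, and the claim is clear. If its previous occurrence is at $l$, then
$$
x_j=-x_l+2\sum_{l<i<j}b_{ij}x_i .
$$
For each $i$ in this range with $b_{ij}\neq0$, we have $x_i\geq x_l$, and so $x_j\geq(2b_{ij}-1)x_i\geq b_{ij}x_i$. There is at least one such $i$. Thus $x_j\geq x_l$, which gives the claim for $i\leq l$ as well.

By \eqref{eq:roots}, $x_j$ grows by a factor of at least $q^2$ from one occurrence of $s_v$ to the next. So $\max_jx_j\geq q^{2m-2}$. Let $j$ be the last index at which the maximum is attained. By \eqref{eq:roots} again, $b_{ji}=0$ for all $i>j$, whence $\sigma(w)e_{s_j}=-\beta_j$. Letting $q\to\infty$, we obtain $\deg\sigma(w)\geq2m-2$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $a,b\in H\cap\wh\Lambda_0$. Suppose that $a$, $b$, and $a^kb^k$ are conjugate in $\wh\Lambda_0$ to the elements $a_0$, $b_0$, and $c_k$ of $\Lambda_0$. Then there is a constant $C$ such that
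$$
|c_k|\leq k|a_0|+k|b_0|+C\qquad\text{for all }k\geq1 .
$$
\end{lemma}

\begin{proof}
The group $\GL_r(\Z_2[[q]])$ is profinite, so $\sigma$ extends to $\wh\Lambda_0$. Extend the nonarchimedean absolute value $e^{\deg}$ from $\Q(q)$ to an algebraically closed field containing $\Z_2[[q]]$, and give matrices the maximum norm. By Proposition~\ref{prop:tree}, the spectral radius of $\sigma(\gamma)$ is $e^{2|\gamma|}$ for $\gamma\in\Lambda_0$. Thus $\sigma(a)$ has spectral radius $e^{2|a_0|}$. Since binomial coefficients have absolute value at most $1$, the Jordan form gives $\|\sigma(a)^k\|\leq C_ae^{2k|a_0|}$, and likewise for $b$. The lemma follows from $e^{2|c_k|}\leq\|\sigma(a)^k\|\,\|\sigma(b)^k\|$.
\end{proof}

\subsection{The completed tree}
Fix an invariant orientation of $T$. Let $N$ range over the normal subgroups of finite index in $\Lambda_0$, and put
$$
X_N=N\backslash T,\qquad \wh T=\varprojlim_NX_N .
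$$
The group $\wh\Lambda_0$ acts continuously on the graph $\wh T$. By a \emph{path} in $\wh T$ we mean a finite edge path, and by a \emph{component} a maximal subgraph connected by such paths.

For $\gamma\in N$, let $[\gamma]$ be the integral $1$-chain on $X_N$ obtained by projecting a path in $T$ from a vertex $x$ to $\gamma x$. It is independent of $x$, additive in $\gamma$, and zero if $|\gamma|=0$. It extends to a homomorphism from $\wh N$ to $C_1(X_N,\wh\Z)$.

\begin{lemma}\label{lem:nocancel}
Let $a\in\Lambda_0$ with $|a|>0$. For all sufficiently small $N$ and all $k\geq1$ with $a^k\in N$, the chain $[a^k]$ has $\ell^1$-norm $k|a|$, and its support is the image of $\Ax(a)$.
\end{lemma}

\begin{proof}
We must arrange that no edge $e$ that $\Ax(a)$ traverses positively is identified in $X_N$ with an edge $e'$ that it traverses negatively. If $e'=\lambda e$ with $\lambda\in\Lambda_0$, then $\lambda\notin\langle a\rangle\operatorname{Stab}(e)$. By (S), we have $\lambda\notin N\langle a\rangle\operatorname{Stab}(e)$ for small $N$. The orbits $\langle a\rangle e$ and $\langle a\rangle e'$ then have disjoint images. There are only finitely many such pairs of orbits.
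\end{proof}

In particular $\gamma\mapsto[\gamma]$ is nonzero for small $N$. After shrinking $\Lambda_0$, keeping it normal in $\Lambda$, we may therefore fix a nonzero homomorphism $\chi\colon\Lambda_0\to\Z$ such that $\chi(\gamma)\neq0$ implies $|\gamma|>0$. Its extension to $\wh\Lambda_0$ takes integer values on $H\cap\wh\Lambda_0$.

Call a nonempty closed subgraph $Y$ of $\wh T$ \emph{pro-connected} if every continuous $\Z/2$-valued function on its vertices, with zero coboundary on its edges, is constant. Closures of connected subgraphs are pro-connected, and so is the union of two pro-connected subgraphs that meet. The following facts belong to the theory of profinite trees \cite{Rib17}; we include their proofs.

\begin{lemma}\label{lem:protree}
\begin{enumerate}
\item[i)] For $\gamma\in\wh N$, any path in $\wh T$ from $x$ to $\gamma x$ projects to $[\gamma]$.
\item[ii)] The components of $\wh T$ are trees, and $T$ embeds in $\wh T$.
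\item[iii)] Finitely many pro-connected subgraphs that meet pairwise have a common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
A continuous $\Z/m$-valued $1$-cochain $\omega$ on $\wh T$ comes from some $X_N$. On $T$ it has a primitive $F$, which satisfies $F(\gamma x)-F(x)=\omega([\gamma])$ for $\gamma\in N$. Thus $F$ is invariant under a subgroup of finite index. It extends to a continuous primitive of $\omega$ on $\wh T$, and the identity persists for $\gamma\in\wh N$. This proves i). It also shows that there are no circuits, since a circuit pairs nontrivially with some such $\omega$. By (S), the map $T\to\wh T$ is injective on edges, and ii) follows.

Let $Y$ and $Z$ be pro-connected subgraphs that meet. We claim that $Y\cap Z$ is pro-connected. Let $\epsilon$ be a continuous $\Z/2$-valued function on its vertices with $d\epsilon=0$, and extend $\epsilon$ continuously to $\wh T$. There is a continuous cochain on $\wh T$ equal to $d\epsilon$ on $Y$ and to $0$ on $Z$. If $F$ is its primitive, then $F-\epsilon$ is constant on $Y$ and $F$ is constant on $Z$. So $\epsilon$ is constant on $Y\cap Z$, as claimed.

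If $Y_1,Y_2,Y_3$ meet pairwise, then $Y_1\cap(Y_2\cup Y_3)$ is pro-connected. It cannot be the disjoint union of $Y_1\cap Y_2$ and $Y_1\cap Y_3$, which proves iii) for three subgraphs. The general case follows by induction, replacing each $Y_i$ by $Y_i\cap Y_1$.
\end{proof}

\begin{lemma}\label{lem:axis}
Let $a\in\Lambda_0$ with $|a|>0$.
\begin{enumerate}
\item[i)] If $a$ preserves a component $T'$ of $\wh T$, then it has an axis in $T'$, of the form $z\Ax(a)$ with $z\in\ol{\langle a\rangle}$.
\item[ii)] There is an $m$ such that, if $g\in\wh\Lambda_0$ and $gT$ contains $m$ consecutive edges of $\Ax(a)$, then $g\in\Lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), let $P$ be a path in $T'$ from $x$ to $ax$, and let $e$ be an edge of $\Ax(a)$. If $a^k\in N$, the concatenation of $P,aP,\dots,a^{k-1}P$ projects to $[a^k]$. By Lemma~\ref{lem:nocancel}, the image of the closed set $\ol{\langle a\rangle}P$ in $X_N$ contains the image of $e$ for all small $N$. Hence $ze\in P$ for some $z\in\ol{\langle a\rangle}$. The line $z\Ax(a)$ then lies in $T'$, and $a$ translates it.

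For ii), let $e$ be an edge of $T$ with stabilizer $C_e$ in $\Lambda_0$. Its stabilizer in $\wh\Lambda_0$ is $\ol{C_e}$. If $e\in gT$, then $g^{-1}e$ is an edge of $T$ with the same image as $e$ in $\Lambda_0\backslash T$, so $g\in\ol{C_e}\Lambda_0$. By (H), the stabilizers of $e,ae,\dots,a^je$ intersect trivially when $e$ is on $\Ax(a)$ and $j$ is large. Now apply Lemma~\ref{lem:cosets} to $\Lambda_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LG}}
The group $H_0=H\cap\wh\Lambda_0$ is finitely generated and dense in $\wh\Lambda_0$. Hence $\chi$ is nonzero on it, and it has generators $a_1,\dots,a_l$ with $\chi(a_i)\neq0$. Write $a_i=g_i\alpha_ig_i^{-1}$ with $g_i\in\wh\Lambda_0$ and $\alpha_i\in\Lambda_0$. Then $|\alpha_i|>0$. Put
$$
A_i=g_i\,\ol{\Ax(\alpha_i)}=\bigcup_{z\in\ol{\langle\alpha_i\rangle}}g_iz\Ax(\alpha_i).
$$
This is a pro-connected union of $a_i$-invariant lines.

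\smallskip
\emph{Step 1: $H_0$ preserves a component of $\wh T$.}
Fix $i$ and $j$. Let $N$ be small enough for Lemma~\ref{lem:nocancel} to apply to $\alpha_i$ and $\alpha_j$, and let $k=[\Lambda_0:N]$. The chain $[a_i^k]$ is the translate of $[\alpha_i^k]$ by $g_i$. It therefore has norm $k|\alpha_i|$, and its support is the image of $A_i$ in $X_N$. The same holds for $j$. Let $\delta$ be the distance in $X_N$ between the two supports.

The element $a_i^ka_j^k$ is conjugate in $\wh N$ to some $c_k\in N$. So there is a closed path in $X_N$ of length $|c_k|$ whose chain is $[a_i^k]+[a_j^k]$. If $\delta>0$, this path makes at least $k|\alpha_i|+k|\alpha_j|$ steps in the two supports, and at least $\delta$ steps outside them. Lemma~\ref{lem:upper} then bounds $\delta$ independently of $N$. By compactness, some path $P_{ij}$ in $\wh T$ joins $A_i$ to $A_j$.

The subgraphs $A_i\cup\bigcup_jP_{ij}$ are pro-connected and meet pairwise, so they have a common vertex. Its component $T'$ contains an $a_i$-invariant line for every $i$. Hence $T'$ is $H_0$-invariant.

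\smallskip
\emph{Step 2: a conjugate of $H_0$ lies in $\Lambda_0$.}
After conjugating $H$ by an element of $\wh\Lambda_0$, we may assume that $a:=a_1$ lies in $\Lambda_0$ and that $\Ax(a)\subseteq T\subseteq T'$. Let $a^+$ and $a^-$ be the attracting and repelling ends of $a$, and let $m$ be as in Lemma~\ref{lem:axis}. Let $h\in H_0$.

If $ha^+=a^-$, then $hT$ contains a ray of $\Ax(a)$, and so $h\in\Lambda_0$.

Suppose that $ha^+\neq a^-$, and put $w=a^kha^k$. Let $e$ be an edge of $\Ax(a)$, and let $U$ be the half of $T'$ cut off by $e$ that contains $a^+$. The end $ha^+$ belongs to $a^{-j}U$ for some $j$. For large $k$ we therefore have $ha^kU\subseteq a^{-j}U$, and so $wU\subseteq a^{k-j}U\subsetneq U$. This means that $w$ has an axis in $T'$ containing $e$.

Choose $k$ so large that this axis contains $m$ consecutive edges of $\Ax(a)$, and that $\chi(w)=2k\chi(a)+\chi(h)\neq0$. Then $w$ is conjugate to an element of $\Lambda_0$ with positive translation length. By part i) of Lemma~\ref{lem:axis}, there is $g\in\wh\Lambda_0$ such that $g^{-1}wg\in\Lambda_0$ and $gT$ contains the axis of $w$ in $T'$. By part ii), $g\in\Lambda_0$. Thus $w$, and with it $h$, lies in $\Lambda_0$.

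\smallskip
\emph{Step 3: $H$ lies in $\Lambda$.}
Write $h\in H$ as $g\lambda$ with $g\in\wh\Lambda_0$ and $\lambda\in\Lambda$. Since $h$ normalizes $H_0$, we have $g^{-1}H_0g=\lambda H_0\lambda^{-1}\subseteq\Lambda_0$. So each $a_i$ preserves the tree $gT$, which must contain the axis of $a_i$ in the component of $gT$. By Lemma~\ref{lem:axis}, this axis is $z_i\Ax(a_i)$ with $z_i\in\ol{\langle a_i\rangle}$, and $z_i^{-1}g\in\Lambda_0$.

If $\bigcap_i\langle a_i\rangle$ were nontrivial, then $H_0$ would centralize a nontrivial element of $\Lambda$ and hence be cyclic. This is impossible, since $H_0$ is dense in the nonabelian group $\wh\Lambda_0$. Lemma~\ref{lem:cosets} now gives $g\in\Lambda_0$, so $h\in\Lambda$.\qed

\section{Recognizing the hyperbolic metric}\label{sec:metric}

\begin{proposition}\label{prop:metric}
Let $M=\Gamma\backslash\Hy^n$ be closed, with $n\geq2$, and let $M'$ be a closed Riemannian $n$-manifold. Let $\theta\colon\Gamma'\to G$ be a homomorphism whose image is discrete and preserves no line in $V$. Suppose that, for all $t>0$,
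\begin{align}
\sum_{\gamma\in\Gamma'}\Tr(\theta(\gamma))\,h'_\gamma(t)&=\sum_{\gamma\in\Gamma}\Tr(\gamma)\,h_\gamma(t),\label{eq:std}\\
\sum_{\gamma\in\ker\theta}h'_\gamma(t)&=h_1(t).\label{eq:reg}
\end{align}
Then there is a $\theta$-equivariant isometry $\wt{M'}\to\Hy^n$.
\end{proposition}

The sums in \eqref{eq:std} converge absolutely by \eqref{eq:gauss}, because matrix norms and orbits grow at most exponentially. We keep the hypotheses of the proposition throughout this section, and draw one consequence from each identity.

\subsection{The standard representation}

\begin{lemma}\label{lem:u}
There is a smooth $\theta$-equivariant map $u\colon\wt{M'}\to V$, with future timelike values, such that $\Delta u=-nu$.
\end{lemma}

\begin{proof}
Let $P'_tu(x)=\int p'_t(x,y)u(y)\,dy$ act on continuous $\theta$-equivariant maps to $V$. Define $P_t$ similarly for $M$ and the inclusion $\Gamma\subseteq G$. By \eqref{eq:gauss}, these are semigroups of integral operators with continuous kernels, acting on vector bundles over $M'$ and $M$. They are compact, and they preserve the cones of maps with values in the closed future cone. On $L^2$-sections they are squares of Hilbert--Schmidt operators, hence of trace class, and they have the same nonzero eigenvalues as on continuous sections.

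Equation \eqref{eq:std} says that $\Tr P'_t=\Tr P_t$. Thus $P'_1$ and $P_1$ have the same Fredholm determinant, and so the same spectral radius. The inclusion $\Hy^n\to V$ is an eigenvector of $P_1$ with eigenvalue $e^n$. It lies in the interior of the invariant cone, so the spectral radius is $e^n$.

By the Krein--Rutman theorem \cite{KR48}, $P'_1$ has an eigenvector $u_0$ in its invariant cone with eigenvalue $e^n$. The map $u=\int_1^2e^{-nt}P'_tu_0\,dt$ is a nonzero element of that cone, and $P'_tu=e^{nt}u$ for all $t$. Hence $u$ is smooth and $\Delta u=-nu$.

If some $u(x)$ were not timelike, then $\langle u(x),\xi\rangle=0$ for a future null vector $\xi\neq0$. Since $\langle u,\xi\rangle\leq0$ and $p'_1>0$, the equation $P'_1u=e^nu$ would force $\langle u,\xi\rangle=0$ everywhere. The values of $u$ would then span the line $\R\xi$, which would be invariant.
\end{proof}

\subsection{The boundary representation}
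Put $\kappa=(1-n)/2$. For a function $f$ on the future null cone that is homogeneous of degree $2\kappa$, the integral
$$
I(f)=\int_{S^{n-1}}f(1,\omega)\,d\omega
$$
is $G$-invariant. Let $\mathcal H$ be the Hilbert space of functions $f$ homogeneous of degree $\kappa$, with $\|f\|^2=I(|f|^2)$. It carries a unitary representation $\pi$ of $G$.

\begin{lemma}\label{lem:gap}
Every smooth $(\pi\circ\theta)$-equivariant map $\psi\colon\wt{M'}\to\mathcal H$ satisfies
$$
\int_{M'}\|\nabla\psi\|^2\geq\kappa^2\int_{M'}\|\psi\|^2 .
$$
\end{lemma}

\begin{proof}
Let $Y=\ker\theta\backslash\wt{M'}$, with deck group $L=\theta(\Gamma')$ and heat kernel $p^Y_t$. The spectrum of $\Hy^n$ is $[\kappa^2,\infty)$, so \eqref{eq:reg} gives $\int_{M'}p_t^Y(x,x)\,dx=O(e^{-\kappa^2t})$ as $t\to\infty$. For $f\in C_c(Y)$, the Cauchy--Schwarz inequality then gives
$$
(e^{-t\Delta}f,f)\leq\|f\|^2\int_{\operatorname{supp}f}p_t^Y(x,x)\,dx=O(e^{-\kappa^2t}).
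$$
Hence $\Delta\geq\kappa^2$ on $L^2(Y)$. This is the desired inequality with $\mathcal H$ replaced by $\ell^2(L)$.

The representation $\pi$ is induced from the trivial representation of the stabilizer of a null ray, which is amenable. Since $L$ is discrete, $\pi|_L$ is weakly contained in $\ell^2(L)$ \cite[Appendices F and G]{BHV08}. By a partition of unity, it suffices to prove the inequality for maps of the form
$$
\psi(x)=\sum_{j=1}^r\sum_{\gamma\in L}f_j(\gamma^{-1}x)\pi(\gamma)w_j,\qquad f_j\in C_c^\infty(Y),\ w_j\in\mathcal H .
$$
For such a map, the difference of the two sides is $(\pi(A)w,w)$, where $A$ is an $r\times r$ matrix over $\C[L]$ that depends only on the $f_j$. We have shown that $A$ is positive in the regular representation. By weak containment, it is positive in $\pi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:metric}}
Let $u$ be as in Lemma~\ref{lem:u}. For a future null vector $\xi\neq0$, put
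$$
v(x,\xi)=-\langle u(x),\xi\rangle>0,\qquad E(x,\xi)=|\nabla_x\log v|^2 .
$$
Since $\Delta v=-nv$, for every real $k$ we have
\begin{equation}\label{eq:power}
-\Delta(v^k)=\big(kn+k(k-1)E\big)v^k .
\end{equation}
The function $I(v^{1-n})$ descends to $M'$, so its Laplacian has integral zero. For $k=1-n$, the right side of \eqref{eq:power} is $n(n-1)(E-1)v^{1-n}$. Therefore
$$
\int_{M'}I(Ev^{2\kappa})=\int_{M'}I(v^{2\kappa}).
$$
This says that $\psi(x)=v(x,\cdot)^\kappa$ gives equality in Lemma~\ref{lem:gap}. Thus $\psi$ minimizes the Rayleigh quotient, and $\Delta\psi=\kappa^2\psi$. Comparing with \eqref{eq:power} and using $n=1-2\kappa$, we find $\kappa(\kappa-1)E=\kappa(\kappa-1)$. Hence $E=1$ identically.

Let $u_1,\dots,u_n$ be the derivatives of $u$ along an orthonormal basis at $x$. We have shown that the quadratic form $\sum_i\langle u_i,\xi\rangle^2-\langle u,\xi\rangle^2$ vanishes on the null cone. Consequently
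\begin{equation}\label{eq:frame}
\sum_{i=1}^n\langle u_i,\xi\rangle^2-\langle u,\xi\rangle^2=c(x)\langle\xi,\xi\rangle\qquad\text{for all }\xi\in V,
\end{equation}
where $c$ is continuous. Where $c=0$, taking $\xi$ orthogonal to $u$ shows that each $u_i$ is proportional to $u$. As there is no invariant line, $c$ does not vanish identically.

Let $A$ be the square matrix with columns $u,u_1,\dots,u_n$, and let $J$ be the matrix of $\langle\cdot,\cdot\rangle$. Equation \eqref{eq:frame} reads $AJA^{\mathsf T}=cJ$. Where $c\neq0$, this implies $A^{\mathsf T}JA=cJ$, that is,
$$
\langle u,u\rangle=-c,\qquad\langle u,u_i\rangle=0,\qquad\langle u_i,u_j\rangle=c\,\delta_{ij}.
$$
Since $\langle u,u\rangle$ never vanishes, the first equation shows that the open set $\{c\neq0\}$ is closed. It is thus all of $\wt{M'}$. By the second equation $c$ is a positive constant, and by the third $u/\sqrt c$ is a local isometry to $\Hy^n$. As $\wt{M'}$ is complete and $\Hy^n$ is simply connected, it is an isometry.\qed

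\section{Proof of the main theorems}\label{sec:proof}

Let $\varphi$ be as in Lemma~\ref{lem:phi}.

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma~\ref{lem:theta}, some conjugate $\theta$ of $\iota\circ\varphi$ takes values in $G$ and has discrete irreducible image. The function $\Tr\circ\,\iota$ is constant on the conjugacy classes of $\wh\Gamma$. Multiplying \eqref{eq:classes} by it and summing over classes gives \eqref{eq:std}. Since $\ker\theta=\ker\varphi$, the trivial class gives \eqref{eq:reg}. Proposition~\ref{prop:metric} now identifies $M'$ with $\theta(\Gamma')\backslash\Hy^n$, which proves i).

Suppose that $\Gamma$ is virtually special. By Theorem~\ref{thm:LG}, we may conjugate $\varphi$ so that $\varphi(\Gamma')\subseteq\Gamma$. We can then take $\theta=\varphi$ in the previous paragraph, so $M'$ is a Riemannian cover of $M$. The two manifolds have the same volume, and ii) follows.\qed

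\subsection{Proof of Theorem \ref{thm:MLS}}
Again we may assume that $\varphi(\Gamma')\subseteq\Gamma$. Let $Q$ be a finite quotient of $\Gamma$. By \eqref{eq:trace} and \eqref{eq:classes}, applied to the regular representation of $Q$, the associated covers $M_Q$ and $M'_Q$ are isospectral. In negative curvature, the spectrum determines the set of lengths of closed geodesics \cite{DG75}. A nontrivial element of $\ker\varphi$ would thus give a length occurring in every $M_Q$. This contradicts the residual finiteness of $\Gamma$, so $\varphi$ is injective.

The cover of $M$ with group $\varphi(\Gamma')$ is homotopy equivalent to $M'$. It has nonzero homology with $\Z/2$ coefficients in degree $n$, so it is compact. Hence $\varphi(\Gamma')$ has finite index. Being dense in $\wh\Gamma$, it equals $\Gamma$.

Virtually special hyperbolic groups are conjugacy separable \cite{MZ16}. Therefore \eqref{eq:classes} holds for every conjugacy class $c$ of $\Gamma$ itself. By \eqref{eq:gauss} and Varadhan's formula $-4t\log p_t(x,y)\to d(x,y)^2$ \cite{Var67}, the closed geodesic in a nontrivial class $c$ has squared length
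$$
\lim_{t\to0}\Big(-4t\log\sum_{\gamma\in c}h_\gamma(t)\Big).
$$
The same formula holds on $M'$, and the theorem follows.\qed

\section{Examples}\label{sec:examples}

\subsection{First example}
Gordon and Wilson \cite{GW84} construct a simply connected nilpotent Lie group $R$, a lattice $L$, a left-invariant metric $g$, and an automorphism $\Phi$ preserving every coadjoint orbit, such that $Y=(L\backslash R,g)$ and $Y'=(L\backslash R,\Phi^*g)$ are not isometric. Let $\Sigma$ be a closed orientable hyperbolic surface.

\begin{proposition}
The manifolds $\Sigma\times Y$ and $\Sigma\times Y'$ are aspherical, have the same large fundamental group, and have the same spectrum for each of its finite-dimensional unitary representations. They are not isometric.
\end{proposition}

\begin{proof}
The first two assertions are clear. An irreducible representation of $\pi_1(\Sigma)\times L$ has the form $\rho_1\otimes\rho_2$, and its spectrum consists of sums of eigenvalues from the two factors. So it suffices to compare $\Spec(Y,\rho_2)$ and $\Spec(Y',\rho_2)$. These are the spectra, on the representation of $R$ induced from $\rho_2$, of two elements of the enveloping algebra that differ by $\Phi$. The induced representation is a Hilbert sum of irreducible ones. By Kirillov's theorem, each summand is isomorphic to its composite with $\Phi$, so the spectra agree.

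Suppose that there were an isometry. Restrict it to a fibre $\{x\}\times Y$ and project to $\Sigma$. The image of $L$ in $\pi_1(\Sigma)$ is nilpotent and normal, hence trivial. We obtain a map $Y\to\Hy^2$ that has bounded image and sends geodesics to constant speed geodesics. It is therefore constant. So the fibre maps isometrically onto a copy of $Y'$, a contradiction.
\end{proof}

\subsection{Second example}
A group acting on a tree and generated by $a$ and $b$ has a fixed point as soon as $a$, $b$, and $ab$ do. The hypothesis of Theorem~\ref{thm:LG} cannot be weakened in the same way.

\begin{proposition}
Let $F$ be free of rank $2$. There is a dense subgroup $\langle a,b\rangle$ of $\wh F$ that is not conjugate into $F$, although each of $a$, $b$, and $ab$ is.
\end{proposition}

\begin{proof}
Identify $\wh F$ with the geometric fundamental group of $\mathbb P^1-\{0,1,\infty\}$, with inertia generators $x$, $y$, and $(xy)^{-1}$. Take a nontrivial element of $\operatorname{Gal}(\ol\Q/\Q)$ that fixes all roots of unity, and represent its outer action by an automorphism $\alpha$ of $\wh F$. Then $\alpha$ preserves the conjugacy classes of $x$, $y$, and $xy$. By Belyi's theorem \cite{Bel79}, it is not inner.

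Put $a=\alpha(x)$ and $b=\alpha(y)$. If $\langle a,b\rangle$ were conjugate into $F$, we could assume that $\alpha(F)\subseteq F$. Finitely generated subgroups of $F$ are closed in the profinite topology, so $\alpha$ would restrict to an automorphism of $F$. This automorphism is trivial on the abelianization, hence inner by Nielsen's theorem, a contradiction.
\end{proof}

\end{document}
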